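\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Mata}{A}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NT}{NT}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Vect}{span}
\DeclareMathOperator{\car}{char}
\def\K{\mathbb{K}}
\def\F{\mathbb{F}}
\def\fsl{\mathfrak{sl}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{Spaces of matrices with at most $k$ eigenvalues\\ in the ground field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be a field. For all $n$ and $k$, we determine the greatest dimension of a linear subspace of
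$\Mat_n(\K)$ whose matrices have at most $k$ eigenvalues in $\K$. If $k<n$, $k<\#\K$ and $\car(\K)\neq 2$, it is
$\binom n2+\binom k2+1$, except when $\#\K=k+2$, where it is $\binom n2+\binom{k+1}2$. We also give an explicit formula
in characteristic $2$.

For $k=1$ and $n\geq 5$, we prove over every field that a subspace of maximal dimension is the sum of $\K I_n$ and of a
subspace in which no matrix has a non-zero eigenvalue in $\K$. This was conjectured by de Seguins Pazzis.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is an arbitrary field and $q$ is its cardinality, which may be infinite. We write $\Mat_n(\K)$ for the
algebra of $n\times n$ matrices, and $\NT_n(\K)$, $\fsl_n(\K)$ and $\Mata_n(\K)$ for its subspaces of strictly
upper-triangular, trace zero and alternating matrices. Given two spaces $V$ and $W$ of square matrices, $V\vee W$ is the
space of all matrices $\left[\begin{smallmatrix}A&C\\0&B\end{smallmatrix}\right]$ with $A\in V$, $B\in W$ and $C$ arbitrary.

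\begin{Def}
A linear subspace $V$ of $\Mat_n(\K)$ is \textbf{$k$-spec} if each of its matrices has at most $k$ distinct eigenvalues in
$\K$. It is \textbf{$\overline k$-spec} if this holds in an algebraic closure of $\K$. It has a
\textbf{trivial spectrum} if none of its matrices has a non-zero eigenvalue in $\K$. \\
We denote by $d_\K(n,k)$ the greatest dimension of a $k$-spec subspace of $\Mat_n(\K)$.
\end{Def}

If $k\geq n$ or $k\geq q$, then $d_\K(n,k)=n^2$, so these cases can be left aside.

\paragraph{}
The subject goes back to the bound $\binom n2$ for spaces of nilpotent matrices, due to Gerstenhaber \cite{Ger} and, for
small fields, to Serezhkin \cite{Ser}. Quinlan \cite{Quinlan} and de Seguins Pazzis \cite{dSPrank} extended it to spaces with a
trivial spectrum. Following work of Omladi\v c and \v Semrl \cite{OSe}, Loewy and Radwan \cite{LR} conjectured that
$\overline k$-spec spaces have dimension at most $\binom n2+\binom k2+1$ in characteristic $0$. Omladi\v c and \v Sivic
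\cite{OSi} proved this over algebraically closed fields of characteristic $0$, and described the cases of equality for $k\geq3$.
Their proof degenerates the space by means of Borel's fixed point theorem, and does not apply to eigenvalues in the ground field.

Over general fields, $d_\K(n,k)$ has been computed by de Seguins Pazzis for $k=1$ \cite{dSPsole}, for $k=2$ in
characteristic not $2$ \cite{dSPfew}, and recently for $k=2$ in characteristic $2$ \cite{dSPfew2}. We settle all the remaining cases, with a proof
that also covers these.

\begin{theo}\label{odd}
Assume that $\car(\K)\neq2$, and let $1\leq k<\min(n,q)$. Then
$$d_\K(n,k)=\begin{cases}\binom n2+\binom k2+1&\text{if } q\neq k+2,\\[1mm]
\binom n2+\binom{k+1}2&\text{if } q=k+2.\end{cases}$$
\end{theo}

Thus the Loewy--Radwan bound holds under the weaker $k$-spec hypothesis, and over every infinite field of characteristic not $2$. The
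exception is first visible for $d_{\F_5}(4,3)$, which is $12$ rather than $10$.

To state the result in characteristic $2$, we set, for $n\geq k\geq0$,
$$e(n,k):=\begin{cases}
\binom{k+1}2&\text{if } n=k,\\
-\infty&\text{if } k=0,\\
\binom{k+2}2-1&\text{if } n=k+1=q-2,\\
\binom{k+1}2&\text{if } q\in\{k+2,k+3\},\\
\binom k2+1&\text{otherwise,}
\end{cases}$$
where the first line that applies is to be used.

\begin{theo}\label{even}
Assume that $\car(\K)=2$, and let $1\leq k<\min(n,q)$. Then
$$d_\K(n,k)=\binom n2+\max_{0\leq t\leq\min(k,n-k)}\bigl(2t+e(n-2t,k-t)\bigr).$$
\end{theo}

For instance, if $k\geq5$ and $q\geq k+4$, this equals $\binom n2+\binom k2+1$ when $n\geq k+2$, and one more when $n=k+1$.

\paragraph{}
We turn to the case of equality for $k=1$. The $\overline1$-spec spaces of maximal dimension are classified in
\cite{dSPsole} (see \cite{dSPcorr} for a correction when $n=4$). The same question for $1$-spec spaces is left open in \cite{dSPsole}, and the
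following statement, apart from uniqueness, is Conjecture~1 there.

\begin{theo}\label{equality}
Let $\K$ be any field, let $n\geq5$, and let $V$ be a $1$-spec subspace of $\Mat_n(\K)$ with dimension $\binom n2+1$. Then
$V=\K I_n\oplus W$ for a unique subspace $W$ with a trivial spectrum.
\end{theo}

Call $P\in\GL_m(\K)$ non-isotropic if $X^TPX\neq0$ for all non-zero $X\in\K^m$. For $q>2$, it is proved in \cite{dSPaff} that the
$\binom n2$-dimensional subspaces of $\Mat_n(\K)$ with a trivial spectrum are, up to similarity, the spaces
$P_1\Mata_{n_1}(\K)\vee\cdots\vee P_p\Mata_{n_p}(\K)$ with non-isotropic $P_i$, and that the list $(P_i)$ is unique up to
replacing each term with a matrix congruent to a non-zero multiple of it. We deduce:

\begin{cor}
If $q>2$ and $n\geq5$, the $1$-spec subspaces of $\Mat_n(\K)$ with maximal dimension are, up to similarity, the spaces
$$\K I_n\oplus\bigl(P_1\Mata_{n_1}(\K)\vee\cdots\vee P_p\Mata_{n_p}(\K)\bigr)$$
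with non-isotropic $P_i$. The list $(P_i)$ is unique in the above sense.
\end{cor}

\begin{Rem}
Theorem \ref{equality} fails for $n=4$. Let $\car(\K)=2$, and suppose that $J\in\Mat_2(\K)$ has no eigenvalue in $\K$. The matrices
$$\begin{bmatrix}A&C\\0&aI_2+zJ\end{bmatrix},\qquad A=\begin{bmatrix}a&b\\z&a\end{bmatrix},\quad (a,b,z)\in\K^3,\quad C\in\Mat_2(\K),$$
form a $7$-dimensional $1$-spec space. With $C=0$, the triples $(0,1,0)$, $(0,0,1)$ and $(1,1,1)$ give three singular matrices with sum
$I_4$. This cannot happen in $\K I_4\oplus W$, whose singular matrices all lie in $W$.
\end{Rem}

We do not classify the spaces of maximal dimension for $k\geq2$, nor for $k=1$ and $n\leq4$.

\paragraph{Structure of the article:} ${}$\\
Both parts of the article rely on modifying a complete flag one subspace at a time. In Section \ref{bound}, this
reduces Theorems \ref{odd} and \ref{even} to a question on diagonal matrices. In Section \ref{maximal}, it produces a linear form
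on $V$ whose kernel is the space $W$ of Theorem \ref{equality}.

The good flags of Section \ref{maximal} extend the good, or adapted, vectors of \cite{dSPrank,dSPsole,dSPfew,dSPfew2}. Comparing two
overlapping corners of the matrices, as we do there, is an idea from the diagonal-compatibility method of those papers and of
\cite{dSPaff}. Our pencils of flags are the panels of the building of $\GL_n(\K)$, but no result on buildings is needed.

\section{The greatest dimension of a $k$-spec subspace}\label{bound}

\subsection{Pencils of flags}\label{pencils}

Let $E$ be an $n$-dimensional vector space and $V$ a linear subspace of $\End(E)$. All flags $F=(F_0,\dots,F_n)$ are
complete, with $\dim F_i=i$. Set
$$N(F):=\{M\in\End(E):\ MF_i\subset F_{i-1}\text{ for all }i\},\qquad \nu(F):=\dim(V\cap N(F)).$$
Let $D(F)\subset\K^n$ be the space of the diagonals, in a basis adapted to $F$, of the elements of $V$ that stabilize $F$. Then
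\begin{equation}\label{basic}
\dim V\leq\binom n2+\dim D(F)+\nu(F).
\end{equation}

For $1\leq j<n$, the \textbf{$j$-th pencil} of $F$ consists of the $q+1$ flags that agree with $F$ at every index other than $j$. Its
members other than $F$ are the \textbf{$j$-neighbours} of $F$. Consider the elements of $V$ that stabilize $F_{j+1}$ and map $F_l$ into $F_{l-1}$ for all
$l\notin\{j,j+1\}$. On the plane $P:=F_{j+1}/F_{j-1}$, they induce a subspace $L$ of $\End(P)$ that depends only on the pencil.
Call a flag $G$ of the pencil \textbf{special} if $L$ contains a nilpotent operator with kernel $G_j/F_{j-1}$. By the rank theorem, there
is an integer $\nu_0$ such that $\nu=\nu_0$ at the non-special flags of the pencil and $\nu=\nu_0+1$ at the special ones. Moreover:
\begin{enumerate}
\item[(P1)] If three flags of the pencil are special, then $L\supset\fsl(P)$, and all of them are special. Indeed, three pairwise
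non-proportional nilpotent operators span $\fsl(P)$.
\item[(P2)] If $V$ has a trivial spectrum, or is $1$-spec with $n\geq3$, then at most one flag of the pencil is special. Otherwise $L$
contains an operator with matrix $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. It comes from an element of $V$ that has
the eigenvalue $1$, and also the eigenvalue $0$ if $n\geq3$.
\end{enumerate}

\subsection{Choosing a flag}

A composition $m=(m_1,\dots,m_p)$ of $n$ cuts $\{1,\dots,n\}$ into consecutive blocks of sizes $m_1,\dots,m_p$. Let $D_m$ be the space
of the vectors of $\K^n$ whose entries add up to $0$ on each block, and set $\omega(m):=\sum_c\binom{m_c}2$.

\begin{prop}\label{flag}
Let $V$ be a linear subspace of $\End(E)$. If $q=2$, assume that $V$ is $1$-spec and $n\geq3$. Then there are a flag $F$ and a
composition $m$ of $n$ such that
$$D_m\subset D(F)\qquad\text{and}\qquad\nu(F)\leq\omega(m).$$
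\end{prop}

\begin{proof}
Given a flag $F$, let $U_i$ be the space of the elements of $V\cap N(F)$ with range in $F_i$, and let $R_i$ be its image in
$\Hom(E,F_i/F_{i-1})$. Both depend only on $F_1,\dots,F_i$, and $R_i$ vanishes on $F_i$. With $a_i:=\dim R_i=\dim U_i-\dim U_{i-1}$, we have
$\nu(F)=\sum_i a_i$ and $a_n=0$. If $a_i>0$, let $\ell_i$ be the least $j$ such that $R_i$ does not vanish on $F_j$; otherwise set
$\ell_i:=0$. Choose $F$ so that the list
$$(\nu(F),a_1,\ell_1,a_2,\ell_2,\dots,a_n,\ell_n)$$
is lexicographically minimal.

If $F$ is special in one of its pencils, then so are all the flags of that pencil, since $\nu(F)$ is minimal. If it is not, then (P1), or (P2) when $q=2$,
provides another non-special flag in that pencil. Hence, for every $j$, some $j$-neighbour $F'$ of $F$ satisfies $\nu(F')=\nu(F)$.

\begin{claim}\label{lead}
If $a_i>0$, then $\ell_i=i+1$.
\end{claim}

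Take the least counterexample $i$, and write $\ell_i=j+1$ with $j>i$. Let $F'$ be a $j$-neighbour of $F$ with $\nu(F')=\nu(F)$. Passing to $F'$
does not change $R_1,\dots,R_i$. Nor does it change $\ell_1,\dots,\ell_{i-1}$, which are at most $i$. Now $R_i$ vanishes on $F_j$ but not on
$F_{j+1}=F_j+F'_j$, so it does not vanish on $F'_j$. Thus $\ell_i$ decreases, a contradiction.

\begin{claim}\label{descent}
If $a_i>0$, then $D(F)$ contains the vector with entries $1$ and $-1$ at the places $i$ and $i+1$ and zeros elsewhere, and $a_{i+1}\geq a_i-1$.
\end{claim}

By Claim \ref{lead}, $F$ is special in its $i$-th pencil. So all the flags of that pencil are special, and (P1) gives the first statement.

If $i\geq2$ and $a_{i-1}>0$, then $R_{i-1}$ vanishes on $F_{i-1}$ but not on $F_{i+1}$, hence on at most one of the spaces in between. We can therefore
choose an $i$-neighbour $F'$ with the same $\ell_{i-1}$ as $F$. In the other cases, take any $i$-neighbour $F'$. The lists of $F$ and $F'$ agree before the
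term $a_i$, so $a_i(F')\geq a_i$. The elements of $R_i(F')$ that vanish on $F_{i+1}$ thus form a space of dimension at least $a_i-1$.
An operator of $U_i(F')$ that induces one of them maps $F_{i+1}$ into $F_{i-1}$ and $E$ into $F'_i$, so it belongs to $U_{i+1}(F)$.
Through the isomorphism $F'_i/F_{i-1}\simeq F_{i+1}/F_i$, that space embeds into $R_{i+1}(F)$. This proves Claim \ref{descent}.

\medskip
Finally, cut $\{1,\dots,n\}$ after each index $i$ such that $a_i=0$, and let $m$ be the resulting composition. By Claim \ref{descent},
$D_m\subset D(F)$, and $a_i\leq t-i$ whenever $i$ lies in the block that ends at $t$. Summing gives $\nu(F)\leq\omega(m)$.
\end{proof}

Say that a subspace of $\K^n$ is \textbf{$k$-valued} if each of its vectors has at most $k$ distinct entries. If $k<q$, such a subspace has
dimension at most $k$, as otherwise it would project onto some set of $k+1$ coordinates. If $V$ is $k$-spec, then $D(F)$ is $k$-valued.
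Hence, for a $k$-spec space $V$ with $k<q$, Proposition \ref{flag} and \eqref{basic} give
\begin{equation}\label{reduction}
\dim V\leq\binom n2+k+\omega(m),\qquad\text{where $D_m$ is $k$-valued.}
\end{equation}
If $k=1$ and $n\geq3$, all the blocks have size $1$. Then $\nu(F)=0$ and $\dim V\leq\binom n2+1$, over every field.

It remains to bound $\omega(m)$. Set $d:=\dim D_m=\sum_c(m_c-1)$. By convexity, $\omega(m)\leq\binom{d+1}2$. Likewise,
if no block has size $2$ and at least two blocks have size $3$ or more, then $d\geq4$ and
\begin{equation}\label{twoblocks}
\omega(m)\leq\binom{d-1}2+3\leq\binom d2.
\end{equation}

\subsection{Subsets with zero sum}

The exceptional values of $q$ come from the following elementary lemma. See \cite{GHNP} for much more general results of this kind.

\begin{lemme}\label{zerosum}
Let $3\leq r<q$. Then $\K\setminus\{0\}$ has an $r$-element subset with sum $0$, unless $q=r+2$, or $\car(\K)=2$ and $q=r+3$.
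\end{lemme}

\begin{proof}
Assume that $\car(\K)\neq2$. If $r$ is even, use pairs $\{a,-a\}$. If $r$ is odd, then $q\geq r+4\geq7$. Take $\{1,b,-1-b\}$ with
$b\notin\{0,1,-1,-2,-1/2\}$, and add $(r-3)/2$ pairs disjoint from it.

Assume that $\car(\K)=2$. Every coset of an additive subgroup $G$ of order $4$ has sum $0$. Using $G\setminus\{0\}$ and the other cosets settles the cases
$r\equiv0,3\pmod4$. Otherwise $5\leq r\leq q-6$, so there is a subgroup $G'\supset G$ with an $\F_2$-basis $(a,b,c,f)$. The sets
$\{a,b,c,f,a+b+c+f\}$ and $\{a,b,a+b,c,f,c+f\}$ and their complements in $G'\setminus\{0\}$ have sum $0$ and sizes $5,6,10,9$.
Add cosets of $G$ that lie outside $G'$.
\end{proof}

\subsection{Proof of Theorem \ref{odd}}\label{examples}

Call $\dim V-\binom n2$ the \textbf{excess} of a subspace $V$ of $\Mat_n(\K)$. It is additive with respect to $\vee$. Recall that the
elements of a finite field with $q>2$ have sum $0$. For $1\leq k<n$, the following spaces are $k$-spec, in any characteristic.
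\begin{itemize}
\item The space $\Mat_{k-1}(\K)\vee(\K I_{n-k+1}+\NT_{n-k+1}(\K))$ of Loewy and Radwan. Its excess is $\binom k2+1$.
\item The space $\K I_n+(\fsl_k(\K)\vee\NT_{n-k}(\K))$, if $q=k+2$, or if $\car(\K)=2$ and $q=k+3$. Its excess is $\binom{k+1}2$.
Here $k$ distinct non-zero scalars cannot have sum $0$, since the one or two remaining non-zero scalars do not.
\item The space $\fsl_n(\K)$, if $\car(\K)=2$ and $n=k+1=q-2$. Its excess is $\binom{k+2}2-1$. Here $q-2$ distinct scalars cannot have sum $0$.
\end{itemize}
This gives the lower bounds in Theorem \ref{odd}.

Conversely, let $\car(\K)\neq2$ and let $D_m$ be $k$-valued, with $\omega(m)>\binom{k-1}2$. By \eqref{reduction}, it suffices to prove
that $q=k+2$ and $\omega(m)=\binom k2$. Let $s$ be the number of blocks of even size. Set $\varepsilon:=1$ if some block has odd size, and
$\varepsilon:=0$ otherwise. Fill the blocks with distinct pairs $\{a,-a\}$ of non-zero scalars for as long as possible, and complete with zeros. The resulting
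vector of $D_m$ has $\min(q,d+s+\varepsilon)$ distinct entries, so $d+s+\varepsilon\leq k$.

Since $\omega(m)>\binom{k-1}2$, we must have $d=k-1$ and $s+\varepsilon=1$. If $s=1$, there is only one block and $n=k$, which is false. So all the blocks have odd size.
By \eqref{twoblocks}, exactly one of them has size greater than $1$, and that size is $k\geq3$. Thus $\omega(m)=\binom k2$. As $n>k$, no $k$ distinct non-zero scalars
have sum $0$, and Lemma \ref{zerosum} yields $q=k+2$. \qed

\subsection{Proof of Theorem \ref{even}}

Let $\car(\K)=2$. For $n\geq k$, the examples of Section \ref{examples}, together with $\Mat_k(\K)$ when $n=k$, give a $k$-spec space with excess $e(n,k)$
whenever this number is finite. The space $\fsl_2(\K)$ is $1$-spec with excess $2$. Joining $t$ copies of it to the example for $(n-2t,k-t)$
gives the lower bound.

If $q=2$, then $k=1$. The upper bound has already been proved for $n\geq3$, and it is obvious for $n=2$. So let $q\geq4$, and let $m$ be as in \eqref{reduction}.
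Let $t$ be the number of its blocks of size $2$. The other blocks form a composition $m'$ of $n':=n-2t$. Each block of size $2$ carries one arbitrary scalar.
Since $q>k$, it follows that $k':=k-t\geq0$ and that $D_{m'}$ is $k'$-valued. Note that
$$k+\omega(m)=2t+k'+\omega(m').$$

Suppose first that $n'\leq k'$, that is, $t\geq t_0:=n-k$. Then $k+\omega(m)\leq k+t+\binom{n-2t}2$. The right-hand side is a non-increasing function of
$t\leq n/2$, and its value at $t_0$ is $2t_0+e(n-2t_0,k-t_0)$, as required.

Suppose now that $n'>k'$, which forces $k'\geq1$. We prove that $k'+\omega(m')\leq e(n',k')$. This is clear if $\omega(m')\leq\binom{k'-1}2$, so we assume the
contrary. The space $D_{m'}+\K(1,\dots,1)$ is $k'$-valued. Hence $d':=\dim D_{m'}\leq k'$, with equality only if all the blocks of $m'$ have even size.

Assume that $m'$ has at least two blocks of size $3$ or more. By \eqref{twoblocks}, $d'=k'$, so all the blocks have even size at least $4$, and
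$\omega(m')\leq\binom{k'-2}2+6$. This forces $k'<8$, and hence $m'=(4,4)$, $k'=6$ and $q\geq8$. But then two cosets of a subgroup of order $4$ give a vector of
$D_{m'}$ with $8$ distinct entries, a contradiction.

Therefore $m'$ has one block of size $r\geq3$, with $k'\leq r\leq k'+1$, and its other blocks have size $1$. A vector $(a,b,a+b,0,\dots,0)$ shows that $k'\geq3$.
Since $n'>k'$, no $k'$ distinct non-zero scalars have sum $0$, so $q\in\{k'+2,k'+3\}$ by Lemma \ref{zerosum}. If $r=k'$, then $k'+\omega(m')=\binom{k'+1}2$ and we are done.

Let $r=k'+1$. If $n'>r$, we can put $k'$ distinct non-zero scalars in the large block, adjust its last entry, and put a zero elsewhere, which is impossible. So $n'=r$.
Also $q\neq k'+2$, since the non-zero scalars have sum $0$. Thus $n'=k'+1=q-2$, and $k'+\omega(m')=\binom{k'+2}2-1=e(n',k')$. \qed

\section{On $1$-spec subspaces with maximal dimension}\label{maximal}

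To prove Theorem \ref{equality}, we look for a linear form on $V$ that takes the value $1$ at the identity $I$ and vanishes at every singular
element.

\subsection{Good subspaces and good flags}

For $x\in E$ and $\varphi\in E^\star$, let $x\otimes\varphi$ be the operator $y\mapsto\varphi(y)x$. For $C\subset E$, let $C^\bot$ be its annihilator in $E^\star$. Given
linear subspaces $X\subset\End(E)$ and $Q\subset E$, set
$$X_Q:=\{M\in X: MQ=0\},\qquad X^Q:=\{M\in X: ME\subset Q\},$$
$$X[Q]:=\{M\in X: MQ\subset Q\},$$
and $X_x:=X_{\K x}$. Let $X|Q\subset\End(Q)$ be the space induced by $X^Q$, and $X/Q\subset\End(E/Q)$ the space induced by $X_Q$. If $X$ has a trivial spectrum, or
if $X$ is $1$-spec and $0\neq Q\neq E$, then both of them have a trivial spectrum.

\begin{Def}
A subspace $Q$ is \textbf{good} for $X$ if $X_Q\cap X^Q=\{0\}$, and \textbf{bad} otherwise. A non-zero vector $x$ is good if $\K x$ is good. A flag $F$ is good if
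$X\cap N(F)=\{0\}$. \\
A subspace of $\End(E)$ with a trivial spectrum is \textbf{optimal} if its dimension is $\binom n2$. For $n\geq3$, a $1$-spec subspace is
\textbf{optimal} if its dimension is $\binom n2+1$.
\end{Def}

The members of a good flag are good. If $X$ has a trivial spectrum, or is $1$-spec with $n\geq3$, then $x$ is good if and only if no element of $X$ has range $\K x$. Moreover, by (P2),
a pencil that contains a good flag then contains at most one flag that is not good. We will often use transposition, which
exchanges lines with hyperplanes and $X_Q$ with $X^Q$.

We need two known results on a subspace $U$ of $\End(E)$ with a trivial spectrum: \emph{its dimension is at most $\binom n2$} (\cite{Quinlan}, \cite[Theorem 9]{dSPrank}), and
\emph{every basis of $E$ contains a good vector} (\cite[Proposition 10]{dSPrank}). By the latter, the bad vectors lie in a hyperplane, and the good vectors span $E$.

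\begin{lemme}\label{trivial}
Let $U\subset\End(E)$ have a trivial spectrum, let $C$ be a subspace of $E$, and let $x\in E\setminus\{0\}$.
\begin{enumerate}[(a)]
\item $U$ has a good flag, and $C$ has a good complementary subspace.
\item If $x\otimes C^\bot\subset U$, then $(I+M)^{-1}x\in C$ for all $M\in U$.
\item If $U$ is optimal and $x\otimes x^\bot\subset U$, then $Ux=\{0\}$ and $U/\K x$ is optimal.
\end{enumerate}
\end{lemme}

\begin{proof}
(a) If $y$ is good, then good flags and good subspaces for $U/\K y$ lift to good ones for $U$. If $C\neq E$, we can take $y\notin C$. Both statements follow by induction on $n$.

(b) For $\varphi\in C^\bot$, the determinant of $I+M+x\otimes\varphi$ is $\det(I+M)\bigl(1+\varphi((I+M)^{-1}x)\bigr)$. It never vanishes, which forces
$\varphi((I+M)^{-1}x)=0$ for all such $\varphi$.

(c) By (b), $x$ is an eigenvector of every element of $U$, so $Ux=\{0\}$. The kernel of $U\to U/\K x$ has dimension $n-1$.
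\end{proof}

Let $V$ be an optimal $1$-spec space. It contains $I$ by maximality, and it has a good flag $F$ by the observation that follows \eqref{reduction}. In a basis adapted to $F$, the upper-triangular
elements of $V$ are scalar. Comparing dimensions, we find:
\begin{equation}\label{lower}
\text{\emph{the strictly lower-triangular part of an element of $V$ is arbitrary.}}
\end{equation}
Write $F_1=\K x$ and $F_{n-1}=H=\Ker\psi$, and set
$$Z(F):=V_x+V^H,\qquad c_F:M\in V\mapsto\psi(Mx).$$

\begin{lemme}\label{span}
One has $\Ker c_F=\K I\oplus Z(F)$. If $F'$ is a good $(n-1)$-neighbour of $F$, then $c_F$ and $c_{F'}$ are linearly independent. The space $V$ is spanned by $I$ and by its singular elements.
\end{lemme}

\begin{proof}
If the $(n,1)$-entry of $M\in V$ is zero, then by \eqref{lower} $M$ is the sum of an element that stabilizes $\K x$ and of one that stabilizes $H$. So $\Ker c_F=\K I+Z(F)$. If $I=M+M'$ with $M\in V_x$ and
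$M'\in V^H$, then $M$ has the eigenvalues $0$ and $1$. So the sum is direct. The second statement holds because $Vx=E$, by \eqref{lower}. Such an $F'$ exists, and $V=\Ker c_F+\Ker c_{F'}$ gives the last statement.
\end{proof}

\subsection{Splitting along a good subspace}

In the next two lemmas, $X$ is either an optimal space with a trivial spectrum, or an optimal $1$-spec space with $n\geq5$.

\begin{lemme}\label{split}
Let $Q$ be a good subspace for $X$, with $0\neq Q\neq E$.
\begin{enumerate}[(a)]
\item The natural map $X\to\Hom(Q,E/Q)$ is onto.
\item $X[Q]=X^Q\oplus X_Q$ in the first case, and $X[Q]=\K I\oplus X^Q\oplus X_Q$ in the second.
\item The spaces $X|Q\simeq X^Q$ and $X/Q\simeq X_Q$ are optimal.
\item A flag through $Q$ is good for $X$ if and only if the flags that it induces on $Q$ and $E/Q$ are good for $X|Q$ and $X/Q$.
\end{enumerate}
\end{lemme}

\begin{proof}
Let $m:=\dim Q$. The space $X[Q]$ embeds into $\End(Q)\times\End(E/Q)$, and its codimension in $X$ is at most $m(n-m)$. In the first case, both projections have a trivial spectrum, and
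comparing dimensions gives (a), (b) and (c).

In the second case, we may assume that $m\geq3$, by transposing if necessary. Let $X_1$ be the $1$-spec space induced by $X[Q]$ on $Q$. Then
$$\binom m2+\binom{n-m}2+1\leq\dim X[Q]=\dim X_1+\dim(X/Q)\leq\binom m2+1+\binom{n-m}2.$$
So (a) holds, and $X_1$ and $X/Q$ are optimal. Let $M\in X[Q]$ have a singular restriction to $Q$. All the elements of $\K M+X_Q$ are singular, so they induce on $E/Q$ a space with a trivial spectrum.
That space contains $X/Q$, hence equals it, and $M\in X^Q+X_Q$. Lemma \ref{span}, applied to $X_1$, now gives $X[Q]=\K I+X^Q+X_Q$. The space $X^Q+X_Q$ has a trivial spectrum, as one sees on the diagonal blocks.
So the sum is direct, and (c) follows by counting dimensions.

In both cases, the nilpotent elements of $X[Q]$ lie in $X^Q\oplus X_Q$, which gives (d).
\end{proof}

In particular, every good subspace belongs to a good flag. Hence the good subspaces for $X|Q$, and the preimages in $E$ of the good subspaces for $X/Q$, are good for $X$.

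\subsection{Connecting the good flags}

\begin{lemme}\label{connected}
Any two good flags for $X$ are joined by a sequence of good flags in which consecutive terms are neighbours.
\end{lemme}

\begin{proof}
We use induction on $n$, the case $n\leq2$ being obvious. Call \emph{components} the classes of the equivalence relation in question. By Lemma \ref{split} and induction, all the good flags through
a given good line, or a given good hyperplane, lie in one component. We say that this line or hyperplane belongs to that component.

Let $x$ be a good vector. The bad vectors for $X/\K x$ lie in a hyperplane $\Pi_x/\K x$, and its bad hyperplanes all contain some line $\Delta_x/\K x$. Therefore:
\begin{enumerate}[(i)]
\item If $y\notin\Pi_x$, then all the lines of $\Vect(x,y)$, with at most one exception, belong to the component of $x$.
\item Every hyperplane that contains $x$ but not $\Delta_x$ belongs to the component of $x$. Dually, if $H$ is a good hyperplane, all the lines of $H$ outside some hyperplane of $H$
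belong to the component of $H$.
\end{enumerate}

\emph{Case 1: $q>2$.} Let $x$ and $x'$ be independent good vectors. If $x'\notin\Pi_x$ and $x\notin\Pi_{x'}$, then by (i) one of the at least four lines of $\Vect(x,x')$ belongs to both components.
Otherwise, say that $x\in\Pi_{x'}$, and pick $y\notin\Pi_x\cup\Pi_{x'}$. Choose two scalars $t$ with $y+tx'\notin\Pi_x$, and any three scalars $s$. By (i), among the six vectors $y+sx+tx'$, at most two are
outside the component of $x$, and at most three are outside that of $x'$. So these components coincide.

\emph{Case 2: $q=2$ and $n\geq4$.} Let $A$ and $A'$ be the sets of good vectors of two distinct components. For $x\in A$ and $x'\in A'$, we have $x'\in\Delta_x$ or $x\in\Delta_{x'}$. Otherwise some
hyperplane would contain $x$ and $x'$ but neither $\Delta_x$ nor $\Delta_{x'}$, contradicting (ii). Hence $\#A\cdot\#A'\leq2\#A+2\#A'$. However, a component has at least two hyperplanes, and by (ii) each of them is spanned by
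a set of at least $2^{n-2}\geq4$ vectors of that component. So $\#A\geq5$ and $\#A'\geq5$, a contradiction.

\emph{Case 3: $q=2$ and $n=3$.} Here $X$ has a trivial spectrum. View flags as the edges of the incidence graph of the seven lines and seven planes of $E$. Each vertex of a component lies on at least two of its edges,
so each component contains a cycle, of even length at least $6$. Suppose that there are two components. Then one of the two cycles is a hexagon, which we may take to consist of the coordinate lines and planes for a basis $(e_1,e_2,e_3)$.

The other eight vertices form three paths from $\K(e_1+e_2+e_3)$ to the plane $x_1+x_2+x_3=0$, and the second cycle uses two of them. Up to permuting the basis, it passes through $\K(e_2+e_3)$, $\K(e_1+e_3)$ and the planes
$x_2=x_3$ and $x_1=x_3$. The four flags that join these vertices to $\K e_1$, $\K e_2$ and the planes $x_1=0$ and $x_2=0$ are not good, although their members are. Each one thus yields a nilpotent element of $X$ with rank $2$, whose kernel and range are the members of that flag. These elements have the forms
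$$N_1=\begin{bmatrix}0&\alpha&\alpha+1\\0&1&1\\0&1&1\end{bmatrix},\qquad
N_2=\begin{bmatrix}1&0&1\\\beta&0&\beta+1\\1&0&1\end{bmatrix},$$
$$N_3=\begin{bmatrix}0&0&0\\\gamma+1&1&1\\\gamma&1&1\end{bmatrix},\qquad
N_4=\begin{bmatrix}1&\delta+1&1\\0&0&0\\1&\delta&1\end{bmatrix}.$$
As $\dim X=3$, there is a non-trivial relation $\sum c_iN_i=0$. The entries $(1,1)$ and $(2,2)$ give $c_2=c_4$ and $c_1=c_3$. The entries $(1,3)$ and $(3,2)$ then give $c_1(\alpha+1)=c_4\delta=0$, and the entry $(1,2)$ gives $c_1=c_4$.
So all the $c_i$ equal $1$ and $\alpha=1$, and the entry $(3,1)$ gives $\gamma=0$. But then $N_1+N_3$ fixes $e_1+e_2$, a contradiction.
\end{proof}

\subsection{Constructing the linear form}

From now on, $V$ is an optimal $1$-spec subspace of $\End(E)$, and $n\geq5$.

\begin{prop}\label{form}
There is a linear form $\lambda$ on $V$ such that $\lambda(I)=1$, and $\lambda(M)=0$ whenever $M\in V$ is singular and stabilizes a good subspace other than $\{0\}$ and $E$.
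\end{prop}

\begin{proof}
For a good flag $F$, let $\Lambda(F)$ be the set of the linear forms on $V$ that equal $1$ at $I$ and vanish on $Z(F)$. By Lemma \ref{span}, it is an affine line with direction $\K c_F$. It depends only on $F_1=\K x$ and
$F_{n-1}=H$, so we also write it $\Lambda(x,H)$.

\begin{claim}\label{meet}
If $F'$ is a good $1$-neighbour or $(n-1)$-neighbour of $F$, then $\Lambda(F)$ and $\Lambda(F')$ have exactly one common point.
\end{claim}

By transposition, it suffices to treat an $(n-1)$-neighbour. Set $Q:=F_{n-2}$. By \eqref{lower}, every $M\in V$ with $Mx\in Q$ lies in $V[\K x]+V[Q]$, and by Lemma \ref{split} this sum equals $\K I+V_x+V^Q$. Hence $V_x+V^Q$ has codimension at most $3$ in $V$.
It is included in both $Z(F)$ and $Z(F')$, which have codimension $2$, so $Z(F)+Z(F')\neq V$. Yet $\K I+Z(F)+Z(F')=V$ by Lemma \ref{span}. Thus $Z(F)+Z(F')$ is a hyperplane that does not contain $I$, which proves the claim.

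\begin{claim}
The common point in Claim \ref{meet} does not depend on $F'$.
\end{claim}

Take a good $1$-neighbour of $F$, with line $\K x'$, and a good $(n-1)$-neighbour, with hyperplane $H'=\Ker\psi'$. Both kinds exist. By Lemma \ref{split}(d) with $Q=F_2$, the flag obtained by making both changes is good. In the cyclic list
$$\Lambda(x,H),\quad\Lambda(x,H'),\quad\Lambda(x',H'),\quad\Lambda(x',H),$$
each line therefore meets the next. The four directions are spanned by the forms $\psi(Mx)$, $\psi'(Mx)$, $\psi'(Mx')$ and $\psi(Mx')$, which are linearly independent by Lemma \ref{split}(a). The four sides of the quadrilateral
formed by the intersection points add up to zero, so they all vanish, and the four points coincide. The claim follows.

\medskip
Denote this point by $\lambda_F$, and let $F'$ be a good $j$-neighbour of $F$. We show that $\lambda_{F'}=\lambda_F$. This is clear if $j\in\{1,n-1\}$. If $3\leq j\leq n-2$, choose a line $\K x'\neq\K x$ of $F_2$ that is good for $V|F_2$.
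By Lemma \ref{split}(d), substituting it for $\K x$ in $F$ or in $F'$ gives a good flag. So $\lambda_F$ and $\lambda_{F'}$ are both the common point of $\Lambda(x,H)$ and $\Lambda(x',H)$. If $j=2$, then $j<n-2$ because $n\geq5$, and the transposed argument applies.

By Lemma \ref{connected}, $\lambda:=\lambda_F$ does not depend on $F$. Let finally $M\in V[Q]$ be singular, with $Q$ good and $0\neq Q\neq E$. Since $V^Q\oplus V_Q$ has a trivial spectrum, Lemma \ref{split}(b) shows that it contains $M$.
It is included in $Z(F)$ for any good flag $F$ through $Q$, so $\lambda(M)=0$.
\end{proof}

\subsection{A lemma on spaces with many operators of rank $1$}

The next lemma will allow us to deal with bad vectors. Most of its proof is needed only over $\F_2$.

\begin{lemme}\label{plane}
Let $U$ be an optimal subspace of $\End(G)$ with a trivial spectrum, where $\dim G\geq3$. Let $C=\Vect(x,w)$ be a plane of $G$ such that $x\otimes C^\bot\subset U$, and let $R$ be a good hyperplane that contains $x$ but not $w$.
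Set $L:=(U|R)/\K x$. Let $\theta_0$ be a linear form on $R/\K x$ that vanishes on the common kernel of the elements of $L$. Then some $M\in U_x$ satisfies $My\equiv\theta_0(\overline y)\,w \pmod R$ for all $y\in R$.
\end{lemme}

\begin{proof}
By Lemmas \ref{split} and \ref{trivial}(c), $U^Rx=\{0\}$ and $L$ is optimal. Write $R=\K x\oplus R_0$ and identify $R_0$ with $R/\K x$. For $M\in U$, write $I+M$ in the decomposition $G=\K x\oplus\K w\oplus R_0$ and delete the first row.
This leaves a matrix of full rank. Its first two columns are vectors $\xi,\eta\in\K w\oplus R_0$, and the remaining ones form a block $\left[\begin{smallmatrix}\theta\\B\end{smallmatrix}\right]$ with $\theta\in R_0^\star$ and $B\in\End(R_0)$.
Let $p$ be the $w$-coordinate of $\xi$.

The linear map $M\mapsto(p,\theta)$ is onto, with kernel $U^R$. Adding an element of $U^R$ to $M$ leaves $\xi$ unchanged and adds an arbitrary element of $L$ to $B$. By Lemma \ref{trivial}(b), $\xi$ and $\eta$ are linearly dependent.
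As $\xi=0$ implies $Mx=0$, it suffices to show that $\xi=0$ when $(p,\theta)=(0,\theta_0)$. This is clear if the space $\Xi$ of all the vectors $\xi$ has dimension $1$, so we assume that $\dim\Xi\geq2$.

Adding to $M$ an operator for which $\xi=0$ changes $\eta$ by a fixed vector. This vector must be collinear with every non-zero element of $\Xi$, so it is zero. Hence $\eta=w+T\xi$ for a linear map $T$, and
$$w+T\xi\in\K\xi\qquad\text{for all }\xi\in\Xi\setminus\{0\}.$$
If $q>2$, comparing $\xi$ with another of its non-zero multiples gives $w\in\K\xi$ for all such $\xi$, which is absurd. So $q=2$. Summing over the three non-zero vectors of a plane of $\Xi$, we see that this plane contains $w$.
Therefore $\Xi=\Vect(w,r')$ for some non-zero $r'\in R_0$, and
$$\xi=pw+ur',\qquad u=\varepsilon p+\theta(r),$$
for some $\varepsilon\in\K$ and some non-zero $r\in R_0$. It remains to prove that $Lr=\{0\}$, since then $\theta_0(r)=0$.

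The block $\left[\begin{smallmatrix}\theta\\B\end{smallmatrix}\right]$, together with the column $\xi$ (or $\eta=w$ if $\xi=0$), forms an invertible matrix. We use this three times.
\begin{itemize}
\item If $u=0$, then $B$ is invertible. The corresponding operators $B-I$ thus form a space with a trivial spectrum that contains $L$, hence equals $L$. It follows that there is a coset $\mathcal B$ of $L$ such that, for each $(p,\theta)$ with $u=1$, the possible values of $B$ are
exactly the elements of $\mathcal B$. Let $B\in\mathcal B$.
\item Take $p=0$ and $u=1$, so that $\xi=r'$. Every $\theta$ with $\theta(r)=1$ is then injective on the non-zero space $B^{-1}(\K r')$. So this space is $\K r$, and $Br=\beta r'$ for some $\beta\in\K$.
\item Take $p=u=1$, so that $\xi=w+r'$ and $\theta(r)=1+\varepsilon$. Then $\theta(r)w+\beta r'\notin\K(w+r')$, whence $\beta=\varepsilon$.
\end{itemize}
Thus $Br$ does not depend on $B\in\mathcal B$, and $Lr=\{0\}$.
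\end{proof}

\subsection{Proof of Theorem \ref{equality}}

Let $\lambda$ be given by Proposition \ref{form}.

\begin{prop}\label{kernel}
Let $x\in E\setminus\{0\}$ be such that $x\otimes x^\bot\not\subset V$. Then $\lambda$ vanishes on $V_x$.
\end{prop}

\begin{proof}
Write $\{\varphi\in E^\star: x\otimes\varphi\in V\}=C^\bot$. Then $x\in C$ and $a:=\dim C^\bot\leq n-2$. If $a=0$, then $x$ is good and Proposition \ref{form} applies. So let $a\geq1$.

Call a subspace $R\ni x$ \emph{admissible} if $\overline R:=R/\K x$ is complementary to $C/\K x$ and is good for $V/\K x$. By Lemma \ref{trivial}(a), we can fix such an $R$; its dimension is $a+1$. An element of $V_R\cap V^R$ induces $0$ on $E/\K x$, so it has the form $x\otimes\varphi$, with $\varphi$ vanishing on $C+R=E$.
Hence $R$ is good for $V$. The space $V|R$ contains all the trace zero operators of $R$ with range $\K x$. By Lemma \ref{trivial}(c), $V^R\subset V_x$ and $L:=(V|R)/\K x$ is optimal.

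Let $\pi:V_x\to\Hom(\overline R,E/R)$ be the natural map, and $Y$ its range. Its kernel is $V^R\oplus V_R$, on which $\lambda$ vanishes. So $\lambda=\mu\circ\pi$ on $V_x$ for a linear form $\mu$ on $Y$, and we have to prove that $\mu=0$.

\begin{claim}\label{kill}
Let $f\in Y$. If $f$ vanishes at a good vector for $L$, or if its range lies in a non-zero good hyperplane for $V/R$, then $\mu(f)=0$.
\end{claim}

Write $f=\pi(M)$. Suppose that $f(\overline y)=0$, where $y\in R$ and $\overline y$ is good for $L$. An element of $V|R$ with range in $\K y$ induces $0$ on $\overline R$, so its range lies in $\K x\cap\K y=\{0\}$. Thus $y$ is good for $V|R$, and hence for $V$.
Since $My\in R$, Lemma \ref{split}(a) for $V|R$ provides $M_1\in V^R$ such that $M+M_1$ stabilizes $\K y$. This operator vanishes at $x$, so $\lambda(M)=\lambda(M+M_1)=0$.

Suppose that the range of $f$ lies in a non-zero good hyperplane $H/R$. Then $H$ is good for $V$, and Lemma \ref{split}(a) for $V/R$ provides $M_2\in V_R$ such that $M+M_2$ stabilizes $H$. Again $\lambda(M)=\lambda(M+M_2)=0$, which proves the claim.

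\medskip
\emph{Case 1: $a=1$.} The elements $M\in V$ with $Mx\in R$ induce all of $\Hom(\overline R,E/R)\simeq E/R$. Among them, $\K I+V_x$ has codimension at most $1$. So $\dim Y\geq n-3\geq2$. The equations of the good hyperplanes for $V/R$ span $(E/R)^\star$,
so two of them have independent restrictions to $Y$. The kernels of these restrictions span $Y$, and $\mu=0$ by Claim \ref{kill}.

\medskip
\emph{Case 2: $2\leq a\leq n-3$.} Let $N$ be the common kernel of the elements of $L$. Let $w\in C$ be such that its class $\overline w\in E/R$ is good for $V/R$, and set $G:=R\oplus\K w\neq E$. Some good flag for $V$ passes through $R$ and $G$. So $U:=V|G$ is optimal, and $R$ is good for $U$.
The space $U|R$ contains $V|R$, hence equals it. Also, the restrictions to $G$ of the forms in $C^\bot$ make up the annihilator of $\Vect(x,w)$.

By Lemma \ref{plane}, for each $\theta\in\overline R^\star$ that vanishes on $N$, some $M\in V^G\cap V_x$ satisfies $\pi(M)=\overline w\otimes\theta$. Moreover $\lambda(M)=0$, as $G$ is good. The vectors $\overline w$ span $E/R$, so every map $\overline R\to E/R$ that vanishes on $N$ lies in $\Ker\mu$.
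As $a\geq2$, we have $N\neq\overline R$, and we can pick a good vector $\overline y\notin N$ for $L$. Given $f\in Y$, choose a map $f_1$ that vanishes on $N$ and agrees with $f$ at $\overline y$. Then $\mu(f_1)=0$, and $\mu(f-f_1)=0$ by Claim \ref{kill}.

\medskip
\emph{Case 3: $a=n-2$.} Here $V_R=\{0\}$ and $Y$ is a space of linear forms on $\overline R$. If $\dim Y\geq2$, then evaluation at two suitable good vectors for $L$ gives independent forms on $Y$, and we conclude as in Case~1.

Suppose that $\dim Y\leq1$ and $\mu\neq0$. Then $V_x\cap\Ker\lambda=V^R$. For any admissible $R'$, the space $V^{R'}$ has the same dimension as $V^R$ and lies in $V_x\cap\Ker\lambda$, so $V^{R'}=V^R$.
Now every form on $E/\K x$ outside two suitable hyperplanes of $(E/\K x)^\star$ defines an admissible $R'$, and the complement of two hyperplanes spans a subspace of codimension at most $1$. As $n-2\geq3$, there are three admissible hyperplanes with independent equations.
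The ranges of the elements of $V|R$ therefore lie in one subspace of codimension $2$ of $R$. This gives
$$\dim(V|R)\leq\binom{n-3}2+2(n-3)=\binom{n-1}2-1,$$
which contradicts Lemma \ref{split}(c).
\end{proof}

We can now conclude. At most one line $\K x$ satisfies $x\otimes x^\bot\subset V$: otherwise $V$ would contain an operator of rank $2$ that exchanges two independent vectors, and it would have the eigenvalues $0$ and $1$. By Proposition \ref{kernel}, a singular $M\in V$
with $\lambda(M)\neq0$ must have this line as its kernel. By transposition, its range must also be one fixed hyperplane $H$.

Suppose that such an $M$ exists, with kernel $\K x$, and let $\varphi\in x^\bot$. The operator $x\otimes\varphi$ lies in $V$ and has rank at most $1$, so $\lambda(x\otimes\varphi)=0$. Hence $M-x\otimes\varphi$ is singular and outside $\Ker\lambda$, so it has kernel $\K x$ and range $H$.
Taking $\varphi\neq0$ shows that $x\in H$. Write $x=Mz$, and note that $z\notin\K x$. Taking $\varphi(z)=1$, we find that $M-x\otimes\varphi$ vanishes at $z$, a contradiction.

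Thus $\lambda$ vanishes at every singular element of $V$. Set $W:=\Ker\lambda$, so that $V=\K I\oplus W$. If $M\in W$ has an eigenvalue $\alpha\in\K$, then $\alpha=-\lambda(M-\alpha I)=0$, so $W$ has a trivial spectrum.
Finally, any complement of $\K I$ in $V$ with a trivial spectrum contains all the singular elements of $V$. By Lemma \ref{span}, it is their span. This proves uniqueness, and completes the proof of Theorem \ref{equality}. \qed

\end{document}
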